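\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pa}{\mathrm{par}}

\begin{document}

\title[Fully nonlinear parabolic obstacle problems: a short proof]{A short proof of free boundary regularity for fully nonlinear parabolic obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free boundary, obstacle problem, fully nonlinear parabolic equations.}
\subjclass[2020]{35R35, 35K55, 35B65.}

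\begin{abstract}
We give a short proof of the theorems of Audrito and Kukuljan on the parabolic obstacle problem with convex fully nonlinear diffusion. The free boundary is $C^\infty$ near regular points, the blow-ups at all other points are quadratic polynomials, and the singular set lies locally on an $(n-1)$-dimensional Lipschitz manifold which is $\vep$-flat in space. To each free boundary point we attach the cone of directions in which the solution increases near that point, and we show by the maximum principle that this cone is either empty or a half-space. No boundary Harnack inequality is used.
\end{abstract}

\maketitle

\section{Introduction}

After integration in time, the one-phase Stefan problem becomes the obstacle problem
\[
\partial_t u-\Delta u=-\chi_{\{u>0\}},\qquad u\ge0,\qquad \partial_tu\ge0 .
\]
By the work of Caffarelli \cite{C77} and of Kinderlehrer and Nirenberg \cite{KN77}, its free boundary $\partial\{u>0\}$ is smooth away from a closed set of singular points, at which the contact set $\{u=0\}$ has density zero. This paper concerns the fully nonlinear version
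\begin{equation}\label{eq:P}
\begin{cases}
\partial_tu-F(D^2u,x)=f(x)\chi_{\{u>0\}} &\text{in } Q_1=B_1\times(-1,1)\subset\R^{n+1},\\
u\ge0,\quad \partial_tu\ge0 &\text{in } Q_1 .
\end{cases}
\end{equation}
With $\mathcal S$ the space of symmetric $n\times n$ matrices, the hypotheses are
\begin{equation}\label{eq:H}
\begin{cases}
F\in C^\infty(\mathcal S\times B_1),\quad F(\cdot,x)\text{ is convex},\quad F(0,x)=0,\\
\lambda\|N\|\le F(M+N,x)-F(M,x)\le\Lambda\|N\|\quad\text{whenever }N\ge0,\\
f\in C^\infty(B_1),\quad f\le-c_\circ,
\end{cases}
\end{equation}
where $\lambda,\Lambda,c_\circ$ are positive constants.

The stationary problem was studied by Lee \cite{Lee98}, and its singular set by Bonorino \cite{B01} and by Savin and Yu \cite{SY23}. For a wider class of elliptic and parabolic problems, Figalli and Shahgholian \cite{FS14,FS15} and Indrei and Minne \cite{IM16} proved that the free boundary is $C^1$ if the contact set is uniformly thick. The complete dichotomy for \eqref{eq:P}, with smoothness of the regular part and a covering of the singular part, is due to Audrito and Kukuljan \cite{AK23}. Torres-Latorre \cite{TL24} later obtained $C^{1,\alpha}$ regularity near regular points from a boundary Harnack inequality with right-hand side.

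\subsection{General strategy and main results}
For $z_0=(x_0,t_0)$ and $r>0$, set
\[
u_r^{z_0}(x,t):=r^{-2}u(x_0+rx,\,t_0+r^2t).
\]
The proof in \cite{AK23} first establishes logarithmic moduli for $\partial_tu$ and $(\partial_{ee}u)_-$ by iterating a refined weak Harnack inequality. It classifies the limits of $u_r^{z_0}$ with the boundary Harnack inequality in Lipschitz domains \cite{DS20}. It then shows that the regular part of the free boundary is Lipschitz, next that it is $C^1$ in space and that $D^2u$ is continuous up to it, and finally that it is smooth, by the higher order boundary Harnack inequalities of \cite{K22}.

We replace this chain by the study of one object, the open convex cone
\[
\CC(z_0):=\{\sigma\in\R^n:\ |\nabla u|\le C\,\partial_\sigma u\ \text{ near }z_0,\text{ for some }C>0\}.
\]
The argument runs as follows.

\smallskip
$\bullet$ Rescaling $u$ around points $z\in\{u>0\}$ by $r=\sqrt{u(z)}$ turns the limiting values of $\partial_tu$ and $D^2u$ at the free boundary into interior values for an entire solution. The strong maximum principle then shows that all limits of rescalings are stationary and convex.

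$\bullet$ If $\CC(z_0)$ is empty, every blow-up is a polynomial. If not, every blow-up is invariant in the directions of $\partial\CC(z_0)$, and so $\CC(z_0)$ is a half-space.

$\bullet$ The cone belongs to $u$, and not to a particular blow-up. So in the second case \emph{all} limits of rescalings are one-dimensional, with the same direction. This gives at once the uniqueness of the blow-up and the existence of a limit of $D^2u$ at $z_0$. The condition $\CC(z_0)\ne\emptyset$ is open by definition.

$\bullet$ A Legendre transform takes the free boundary from a continuous graph directly to a smooth one.
\smallskip

In this way we prove Theorems 1.1 and 1.2 of \cite{AK23}, under the same hypotheses.

\begin{thm}\label{thm:1}
Assume \eqref{eq:H} and let $u$ solve \eqref{eq:P}. At every point $z_0\in\partial\{u>0\}\cap Q_1$, exactly one of the following holds. Convergence is in $C^{1,\alpha}_x\cap C^\alpha_t$, locally in $\R^{n+1}$, for every $\alpha\in(0,1)$.
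\begin{enumerate}[(i)]
\item There are $c>0$ and $e\in\Ss^{n-1}$ such that $u_r^{z_0}\to c(e\cdot x)_+^2$ as $r\to0$.
\item Every sequence $r_k\to0$ has a subsequence along which $u_{r_k}^{z_0}\to x^TAx$, for some matrix $A\ge0$.
\end{enumerate}
The points of type {\rm(i)}, called regular, form a relatively open subset of the free boundary, and this subset is a $C^\infty$ hypersurface of $\R^{n+1}$.
\end{thm}

The points of type (ii) are called singular, and $\Sigma$ denotes the set of them.

\begin{thm}\label{thm:2}
Assume in addition that $F$ does not depend on $x$ and that $\partial_tu>0$ in $\{u>0\}$. Let $z_0\in\Sigma$ and $\vep>0$. After a rotation in space, there are a neighbourhood $U$ of $z_0$ and Lipschitz functions $\gamma,\tau:\R^{n-1}\to\R$, with $\operatorname{Lip}\gamma\le\vep$, such that
\[
\Sigma\cap U\subset\{(x',\gamma(x'),\tau(x')):\ x'\in\R^{n-1}\}.
\]
\end{thm}

The only results we quote are the textbook estimates of Section \ref{sec:prel}, none of which involves a free boundary. Our argument is qualitative. It does not give the logarithmic moduli of \cite{AK23}, which the two theorems do not need.

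Several of the devices we use are known. Applying the strong maximum principle after blowing up along an extremal sequence is standard; see \cite{PSU12,FS14,FS15}. Lemma \ref{lem:comp} is a variant of Caffarelli's lemma \cite{C98}, whose nonlinear forms appear in \cite{FS15,SY23,AK23}. The idea that an extremal direction of monotonicity must be a direction of invariance is used in \cite{FS14} to classify global solutions. The Legendre transform comes from \cite{KN77}. In Section \ref{sec:sing}, the two gradient inequalities and the cubic decay near a segment follow \cite{B01,AK23}, with shorter proofs. Our contribution is to run the extremal direction argument on the cone $\CC(z_0)$ of $u$ itself and to combine it with the rescaling by $\sqrt u$. This is what removes the intermediate steps listed above.

\subsection{Structure of the paper}
Sections \ref{sec:not} and \ref{sec:prel} fix the notation and state the quoted results. Section \ref{sec:opt} gives compactness of the rescalings, and Section \ref{sec:conv} shows that their limits are stationary and convex. Section \ref{sec:class} contains the dichotomy for $\CC(z_0)$. Theorem \ref{thm:1} is completed in Section \ref{sec:reg}, and Theorem \ref{thm:2} is proved in Section \ref{sec:sing}. The appendix checks that the usual interior estimate holds under \eqref{eq:H} alone.

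\section{Notations and definitions}\label{sec:not}

We write $z=(x,t)$, $x=(x',x_n)$ and $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. The symbols $\nabla$ and $D^2$ refer to the space variables, and repeated indices are summed. The parabolic Sobolev and H\"older spaces are $W^{2,1}_p$ and $C^{k,\alpha}_\pa$. We set
\[
\Omega:=\{u>0\},\qquad \Gamma:=\partial\Omega\cap Q_1,\qquad G(M,x):=F(M,x)+f(x),
\]
so that $\partial_tu=G(D^2u,x)$ in $\Omega$. By \eqref{eq:H}, the derivatives $F_{ij}=\partial F/\partial M_{ij}$ satisfy $\lambda I\le(F_{ij})\le\Lambda I$. Constants may depend on $u$, $F$, $f$ and the free boundary point under study.

\begin{defi}
As in \cite{AK23}, a \emph{solution} is a continuous function which belongs to $W^{2,1}_{p,\rm loc}(Q_1)$ for every $p<\infty$ and satisfies \eqref{eq:P} almost everywhere.
\end{defi}

If $v\ge0$ has this regularity, then $\nabla v$ is continuous and vanishes on $\{v=0\}$, and $D^2v=0$ a.e.\ on $\{v=0\}$. We use these facts without comment.

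\section{Preliminaries}\label{sec:prel}

In this section $L=\partial_t-a_{ij}\partial_{ij}$, with measurable coefficients such that $\lambda I\le(a_{ij})\le\Lambda I$.

\begin{thm}[Maximum principles; {\cite{N53}, \cite[Ch.~II]{L96}}]\label{thm:MP}
Let $h$ be smooth, with $Lh\ge0$, in an open set $D\subset\R^{n+1}$.
\begin{enumerate}[(a)]
\item If $D$ is bounded, $(y,s)\in D$, and $\liminf h\ge0$ at each point of $\partial D\cap\{t\le s\}$, then $h(y,s)\ge0$.
\item If $h$ attains its minimum over $D$ at $z$, then $h$ is constant on every polygonal path in $D$ which starts at $z$ and along which $t$ does not increase.
\end{enumerate}
\end{thm}

\begin{thm}[Krylov--Safonov; {\cite[Ch.~VII]{L96}, \cite[Thms.~9.20, 9.22]{GT}}]\label{thm:KS}
There is $C=C(n,\lambda,\Lambda)$ such that:
\begin{enumerate}[(a)]
\item if $0\le h\in W^{2,1}_{n+1}(Q_{2r})$ and $Lh\le0$ a.e., then $\sup_{Q_r}h\le Cr^{-n-2}\int_{Q_{2r}}h$;
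\item if $0\le h\in W^{2,n}(B_{2r})$ and $|a_{ij}(x)\partial_{ij}h|\le K$ a.e., then $\sup_{B_r}h\le C(h(0)+Kr^2)$.
\end{enumerate}
\end{thm}

\begin{thm}[Evans--Krylov estimate]\label{thm:EK}
Given $x_0\in B_1$ and $K>0$, there are $\alpha\in(0,1)$ and $r_0,C>0$ with the following property. Let $|\bar x-x_0|\le r_0$ and $0\le r\le r_0$. If $v\in W^{2,1}_{n+1}(Q_1)$ satisfies $|v|\le K$ and $\partial_tv=G(D^2v,\bar x+rx)$ a.e., then $v$ is smooth in $Q_{1/2}$ and $\|v\|_{C^{2,\alpha}_\pa(Q_{1/2})}\le C$.
\end{thm}

This is Wang's estimate \cite{W92}. It is usually stated with a condition on the $x$-dependence of $F$ that is uniform as $\|M\|\to\infty$. Since \eqref{eq:H} contains no such condition, we verify in the appendix that none is needed.

\begin{thm}[Estimates at a flat boundary; {\cite[Ch.~IV]{LSU}}]\label{thm:flat}
Let $Q^*_\rho:=Q_\rho\cap\{x_n>0\}$, $0<\rho'<\rho$ and $\alpha\in(0,1)$. Suppose that $h\in W^{2,1}_\infty(Q_\rho^*)$ vanishes on $\{x_n=0\}$ and solves $Lh=b_i\partial_ih+k$, with $b_i$ and $k$ bounded.
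\begin{enumerate}[(a)]
\item If the $a_{ij}$ are uniformly continuous, then $\|h\|_{C^{1,\alpha}_\pa(Q^*_{\rho'})}\le C(\|h\|_\infty+\|k\|_\infty)$.
\item If $a_{ij},b_i,k\in C^{0,\alpha}_\pa$ and $h\in C^{2,\alpha}_\pa$, then $\|h\|_{C^{2,\alpha}_\pa(Q^*_{\rho'})}\le C(\|h\|_\infty+\|k\|_{C^{0,\alpha}_\pa})$.
\end{enumerate}
The constant $C$ depends on the coefficients only through their ellipticity constants, their bounds, and the modulus of continuity in {\rm(a)} or the H\"older norms in {\rm(b)}.
\end{thm}

Part (a) is the $W^{2,1}_p$ estimate followed by the Sobolev embedding. Part (b) is the Schauder estimate.

\section{\texorpdfstring{$C^{1,1}_x\cap C^{0,1}_t$}{Optimal} regularity and compactness}\label{sec:opt}

Monotonicity in time reduces the growth estimate to the elliptic Harnack inequality.

\begin{prop}\label{prop:opt}
In a neighbourhood of any $z_0\in\Gamma$, the derivatives $\partial_tu$ and $D^2u$ are bounded, and $u$ is smooth where it is positive.
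\end{prop}

\begin{proof}
For small $s>0$, let $h(x,t):=u(x,t)-u(x,t-s)\ge0$. Subtracting the equations at the two times, we find an operator $L$ as in Section \ref{sec:prel} such that
\[
Lh=f(x)\big(\chi_\Omega(x,t)-\chi_\Omega(x,t-s)\big)\le0 .
\]
Since $\partial_tu\in L^1_{\rm loc}$, Theorem \ref{thm:KS}(a) gives $h\le Cs$ near $z_0$. Hence $0\le\partial_tu\le C$ there.

It follows that $F(D^2u,x)$ is bounded near $z_0$. As $F(0,x)=0$, Theorem \ref{thm:KS}(b) applies on almost every time slice. Using the continuity of $u$ and the bound on $\partial_tu$, we obtain
\begin{equation}\label{eq:growth}
\sup_{Q_r(z)}u\le C_1\big(u(z)+r^2\big)\qquad\text{for all $z$ near $z_0$ and all small $r$.}
\end{equation}
Now take $z\in\Omega$ close to $z_0$, and put $r^2=u(z)/(2C_1)$, which is small. If $u$ vanished at some $z'\in Q_r(z)$, then \eqref{eq:growth} at $z'$ would give $u(z)\le C_1r^2=u(z)/2$. So $0<u_r^z\le C_1(2C_1+1)$ in $Q_1$. By Theorem \ref{thm:EK}, $u$ is smooth near $z$ and $|D^2u(z)|\le C$.
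\end{proof}

We consider two kinds of rescalings $u_k:=u_{r_k}^{z_k}$ at a point $z_0\in\Gamma$.

\begin{defi}
A \emph{limit at $z_0$} is a locally uniform limit $w$ of a sequence $u_k$, where either
\begin{itemize}
\item $z_k=z_0$ and $r_k\to0$, in which case $w$ is a \emph{blow-up}; or
\item $\Omega\ni z_k\to z_0$ and $r_k=\sqrt{u(z_k)}$, in which case $w$ is an \emph{interior limit}.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:cpt}
Every sequence $u_k$ of either kind has a subsequence which converges to some $w\ge0$, locally in $C^{1,\alpha}_x\cap C^\alpha_t$ for all $\alpha<1$. The derivatives $\partial_tw$ and $D^2w$ are bounded in $\R^{n+1}$. In $\{w>0\}$, the function $w$ is smooth, it solves $\partial_tw=G(D^2w,x_0)$, and $\partial_tu_k$, $D^2u_k$ converge locally uniformly. In particular, for an interior limit,
\begin{equation}\label{eq:read}
w(0)=1,\qquad \partial_tu(z_k)\to\partial_tw(0),\qquad D^2u(z_k)\to D^2w(0).
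\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:growth}, $0\le u_k\le C_1(1+R^2)$ in $Q_R$ for large $k$. By Proposition \ref{prop:opt}, $\partial_tu_k$ and $D^2u_k$ are bounded there, independently of $k$ and $R$. The Arzel\`a--Ascoli theorem and interpolation give the convergence. On a compact subset of $\{w>0\}$ we have $u_k>0$ for large $k$, and Theorem \ref{thm:EK} gives the remaining assertions.
\end{proof}

Let $L_w:=\partial_t-F_{ij}(D^2w,x_0)\partial_{ij}$. Differentiating the equation of $w$, and using the convexity of $F$ for the last relation, we have for all $\sigma\in\R^n$
\begin{equation}\label{eq:linw}
L_w\partial_tw=0,\qquad L_w\partial_\sigma w=0,\qquad L_w\partial_{\sigma\sigma}w\ge0\qquad\text{in }\{w>0\}.
\end{equation}

\section{Semi-convexity and continuity of the time derivative}\label{sec:conv}

\begin{prop}\label{prop:conv}
Let $z_0\in\Gamma$. As $z\to z_0$ within $\Omega$,
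\[
\partial_tu(z)\to0\qquad\text{and}\qquad\liminf\ \min_{e\in\Ss^{n-1}}\partial_{ee}u(z)\ge0 .
\]
Consequently, every limit at $z_0$ is independent of $t$ and convex.
\end{prop}

\begin{proof}
Suppose that $m:=\limsup\partial_tu$ is positive, and take an interior limit $w$ along a sequence that realises $m$. Then $\partial_tw\le m$ in $\{w>0\}$, with equality at the origin by \eqref{eq:read}. Choose $\delta$ such that $w(\cdot,0)>0$ in $B_\delta$. By \eqref{eq:linw} and Theorem \ref{thm:MP}(b), $\partial_tw=m$ on the vertical line below each point of $B_\delta\times\{0\}$, for as long as $w$ stays positive. That is,
\[
w(x,t)=w(x,0)+mt\qquad\text{for }x\in B_\delta,\quad -w(x,0)/m\le t\le0 .
\]
In this region $\nabla w$ does not depend on $t$. It vanishes on the lower boundary, because $w$ does. Hence $\nabla w(\cdot,0)=0$ in $B_\delta$, and the equation at the origin reads $m=G(0,x_0)=f(x_0)<0$. This contradiction proves the first claim.

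Next suppose that the lower limit in the statement equals $-m<0$, and take an interior limit $w$ along a sequence that realises it. Then $D^2w\ge-mI$ in $\{w>0\}$, and $\partial_{ee}w(0)=-m$ for some unit vector $e$. By \eqref{eq:linw} and Theorem \ref{thm:MP}(b), the function $\phi(s):=w(se,0)$ satisfies $\phi''=-m$ on the component of $\{\phi>0\}$ that contains $0$. So $\phi$ reaches zero with nonzero slope, which is impossible for a nonnegative $C^1$ function.

It follows that every limit $w$ at $z_0$ has $\partial_tw=0$ and $D^2w\ge0$ in $\{w>0\}$. Both derivatives vanish a.e.\ in $\{w=0\}$, and the last assertion follows.
\end{proof}

From now on we regard limits as functions of $x$ alone.

\section{Classification of blow-ups}\label{sec:class}

Fix $z_0\in\Gamma$ and write
\[
u_r:=u_r^{z_0},\qquad\Omega_r:=\{u_r>0\},\qquad L_r:=\partial_t-F_{ij}(D^2u_r,x_0+rx)\partial_{ij}.
\]
For small $r$ and all $\nu\in\Ss^{n-1}$, we have
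\begin{equation}\label{eq:lin}
L_ru_r\le-c_\circ,\qquad L_r\partial_tu_r=0,\qquad |L_r\partial_\nu u_r|\le Cr\qquad\text{in }\Omega_r\cap Q_1 .
\end{equation}
The first relation holds because convexity and $F(0,x)=0$ give $F(M,x)\le F_{ij}(M,x)M_{ij}$. The other two follow by differentiating the equation, since $D^2u_r$ is bounded.

The next lemma is the only barrier argument in the paper. We shall apply it with $h=0$ and with multiples of $\partial_\sigma u_r$, $\partial_tu_r$ and $\partial_{ee}u_r$.

\begin{lem}\label{lem:comp}
There is $\vep_0>0$ such that the following holds for all small $r$. Let $h$ be smooth in $\Omega_r\cap Q_1$, with $\liminf h\ge0$ at each point of $\partial\Omega_r\cap Q_1$, and suppose that
\[
L_rh\ge-\vep_0,\qquad h\ge u_r+|\nabla u_r|-\vep_0\qquad\text{in }\Omega_r\cap Q_1 .
\]
Then $h\ge u_r+|\nabla u_r|$ in $\Omega_r\cap Q_{1/2}$.
\end{lem}

\begin{proof}
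Put $\kappa:=c_\circ/(2+4n\Lambda)$ and $\vep_0:=\kappa/4$. Given $(y,s)\in\Omega_r\cap Q_{1/2}$ and $\nu\in\Ss^{n-1}$, consider
\[
\Phi:=h-u_r-\partial_\nu u_r+\kappa\big(|x-y|^2+s-t\big)\qquad\text{in }D:=\Omega_r\cap Q_{1/2}(y,s).
\]
By \eqref{eq:lin}, $L_r\Phi\ge-\vep_0+c_\circ-Cr-c_\circ/2\ge0$ for small $r$. At points of $\partial D\cap\{t\le s\}$ that lie on $\partial\Omega_r$, we have $\liminf\Phi\ge0$. At the other points of this set, $|x-y|^2+s-t\ge1/4$, and so $\Phi\ge-\vep_0+\kappa/4=0$. Theorem \ref{thm:MP}(a) gives $\Phi(y,s)\ge0$, and $\nu$ was arbitrary.
\end{proof}

\begin{defi}
The \emph{cone of monotonicity} $\CC=\CC(z_0)$ is the set of $\sigma\in\R^n$ for which there is $C>0$ such that $|\nabla u|\le C\partial_\sigma u$ in some neighbourhood of $z_0$.
\end{defi}

The set $\CC$ is a convex cone. It is open, because $|\nabla u|\le C\partial_\sigma u$ implies $|\nabla u|\le2C\partial_{\sigma'}u$ when $|\sigma'-\sigma|\le1/(2C)$. Passing to the limit, we see that
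\begin{equation}\label{eq:mono}
\partial_\sigma w\ge0\ \text{ in }\R^n\qquad\text{for every }\sigma\in\overline\CC\text{ and every limit $w$ at }z_0 .
\end{equation}
In the opposite direction, a single blow-up is enough to produce elements of $\CC$.

\begin{lem}\label{lem:transfer}
Let $w$ be a blow-up at $z_0$.
\begin{enumerate}[(a)]
\item $0\in\partial\{w>0\}$.
\item If $\partial_\sigma w>0$ in $\{w>0\}\cap\overline B_\rho$ for some $\rho>0$, then $\sigma\in\CC$.
\item If $-\sigma$ is an interior point of $\{w=0\}$, then $\sigma\in\CC$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_k=u_{r_k}\to w$. Since $\rho^{-2}w(\rho x)$ is also a blow-up, it suffices to treat the unit ball in (a) and (b).

(a) We have $w(0)=0$. If $w=0$ in $B_1$, then Lemma \ref{lem:comp} applies with $h=0$ for large $k$. It shows that $\Omega_{r_k}\cap Q_{1/2}$ is empty, contrary to $z_0\in\Gamma$.

(b) The set $\overline B_1\cap\{w+|\nabla w|\ge\vep_0/2\}$ is a compact subset of $\{w>0\}$, and $\partial_\sigma w\ge0$ in $\overline B_1$. So for some large $\mu$,
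\[
\mu\,\partial_\sigma w\ge w+|\nabla w|-\vep_0/2\qquad\text{in }\overline B_1 .
\]
By \eqref{eq:lin} and the convergence of $u_k$ and $\nabla u_k$, Lemma \ref{lem:comp} applies to $h=\mu\,\partial_\sigma u_k$ for large $k$. Hence $|\nabla u|\le\mu\,\partial_\sigma u$ in $Q_{r_k/2}(z_0)$.

(c) For $x$ near $0$, convexity gives $0=w(x-\sigma)\ge w(x)-\partial_\sigma w(x)$. So (b) applies.
\end{proof}

We can now prove the dichotomy.

\begin{prop}\label{prop:sing}
If $\CC=\emptyset$, then every blow-up at $z_0$ has the form $x^TAx$, with $A\ge0$ and $A\ne0$.
\end{prop}

\begin{proof}
Let $w$ be a blow-up. By Lemma \ref{lem:transfer}(c), the convex set $\{w=0\}$ has empty interior, and hence measure zero. So $G(D^2w,x_0)=0$ a.e.\ in $\R^n$. Theorem \ref{thm:EK} with $r=0$, applied to $R^{-2}w(Rx)$, gives $[D^2w]_{C^\alpha(B_{R/2})}\le CR^{-\alpha}$ for all $R$. Thus $D^2w$ is constant. Finally $w\ge0$, $w(0)=0$ and $w\not\equiv0$.
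\end{proof}

\begin{prop}\label{prop:half}
If $\CC\ne\emptyset$, then $\CC=\{\sigma:\sigma\cdot e>0\}$ for some $e\in\Ss^{n-1}$. Moreover, there is $c>0$ such that $c(e\cdot x)_+^2$ is the only blow-up at $z_0$, and
\begin{equation}\label{eq:hess}
D^2u(z)\to2c\,e\otimes e\qquad\text{as }\Omega\ni z\to z_0 .
\end{equation}
\end{prop}

\begin{proof}
Fix a blow-up $w$. By \eqref{eq:mono}, if $w(x)>0$ then $w>0$ on the convex set $x+\overline\CC$. Any two translates of $\CC$ meet, so $\{w>0\}$ is connected.

Let $\sigma\in\partial\CC$. Then $\partial_\sigma w\ge0$ by \eqref{eq:mono}. Since $\CC$ is open, $\sigma\notin\CC$, and Lemma \ref{lem:transfer}(b) shows that $\partial_\sigma w$ vanishes at some point of $\{w>0\}$. By \eqref{eq:linw} and the strong maximum principle, $\partial_\sigma w\equiv0$.

By Lemma \ref{lem:transfer}(a), $\nabla w\ne0$ at some point. Let $e$ be the direction of $\nabla w$ there. We have just shown that $\partial\CC\subset e^\perp$. Also, $\CC$ lies in the half-space $\{\sigma\cdot e>0\}$, by \eqref{eq:mono} and openness. Thus $\CC$ is a nonempty open subset of this half-space with no boundary point in it, and the two sets coincide.

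Now let $w$ be \emph{any} limit at $z_0$. By \eqref{eq:mono}, $w(x)=\phi(e\cdot x)$ with $\phi$ nondecreasing. Where $\phi>0$, we have $G(\phi''e\otimes e,x_0)=0$. The function $s\mapsto G(s\,e\otimes e,x_0)$ has slope at least $\lambda$ and is negative at $0$, so it has a unique zero $2c$, and $c>0$. Hence $\phi''=2c$ in $\{\phi>0\}$.

If $w$ is a blow-up, Lemma \ref{lem:transfer}(a) gives $\{\phi>0\}=(0,\infty)$, and so $\phi(s)=cs_+^2$. If $w$ is an interior limit, \eqref{eq:read} gives $D^2u(z_k)\to2c\,e\otimes e$. Every sequence $\Omega\ni z_k\to z_0$ has a subsequence that defines an interior limit, so \eqref{eq:hess} follows.
\end{proof}

\section{Analysis of regular points}\label{sec:reg}

\begin{prop}\label{prop:smooth}
Let $0\in\Gamma$ and $\CC(0)=\{\sigma_n>0\}$. Then, near the origin, $\Omega=\{x_n>g(x',t)\}$ for some $g\in C^\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: a continuous graph.} Let $U$ be an open neighbourhood of $0$ in which $|\nabla u|\le C\partial_nu$. Then $e_n\in\CC(z)$ for every $z\in\Gamma\cap U$. By Propositions \ref{prop:conv} and \ref{prop:half}, $\partial_tu$ and $D^2u$ have limits from within $\Omega$ at all these points. Shrinking $U$, we may therefore assume that they extend continuously to $\overline\Omega\cap U$, and by \eqref{eq:hess} that $\partial_{nn}u\ge c$ there.

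Since the blow-up at $0$ is $c(x_n)_+^2$, we can fix a small $\ell>0$ with $u(\ell e_n,0)>0$. For $(x',t)$ near $0$, the function $u(x',\cdot,t)$ is nondecreasing on $[-\ell,\ell]$ and positive at $\ell$. It vanishes somewhere in $[-\ell,0]$, since otherwise $\partial_nu(x',0,t)\ge c\ell$, whereas $\partial_nu(0)=0$. So it is positive exactly on an interval $(g(x',t),\ell]$. On this interval, $\partial_nu$ increases from $0$ with slope at least $c$.

As $\partial_nu(\ell e_n,0)>0$, there is $\rho>0$ such that for each $(y,t)\in\overline{Q^*_\rho}$ the equation
\[
\partial_nu(y',\psi,t)=y_n
\]
has a unique solution $\psi=\psi(y,t)\in[g(y',t),\ell)$. By the implicit function theorem, $\psi$ is smooth where $y_n>0$. Moreover,
\[
0\le\psi(y,t)-g(y',t)\le y_n/c .
\]
Hence $g$ is a uniform limit of continuous functions, $\psi$ is continuous in $\overline{Q^*_\rho}$, and $\psi=g$ on $\{y_n=0\}$. Since $0\in\Gamma$, we have $g(0)=0$.

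\smallskip
\emph{Step 2: the Legendre transform.} Define
\[
v(y,t):=y_n\psi(y,t)-u(y',\psi(y,t),t).
\]
Then $v=0$ on $\{y_n=0\}$. Where $y_n>0$, with the derivatives of $u$ evaluated at $(y',\psi,t)$, differentiation gives
\[
\partial_nv=\psi,\qquad\partial_iv=-\partial_iu\ \ (i<n),\qquad\partial_tv=-\partial_tu,\qquad D^2v=T(D^2u).
\]
Here $T$ is the involution of $\{N\in\mathcal S:N_{nn}>0\}$ given, for $i,j<n$, by
\[
T(N)_{ij}=\frac{N_{in}N_{jn}}{N_{nn}}-N_{ij},\qquad T(N)_{in}=-\frac{N_{in}}{N_{nn}},\qquad T(N)_{nn}=\frac1{N_{nn}} .
\]
By Step 1, $\nabla v$, $\partial_tv$ and $D^2v$ are continuous in $\overline{Q^*_\rho}$. The equation for $u$ becomes
\begin{equation}\label{eq:leg}
\partial_tv=H(D^2v,y',\partial_nv),\qquad H(N,y',s):=-G\big(T(N),(y',s)\big).
\end{equation}
At $N_0:=D^2v(0)=(2c)^{-1}e_n\otimes e_n$, the differential of $T$ is $E\mapsto-JEJ$, where $J=\operatorname{diag}(1,\dots,1,2c)$. So $D_NH(N_0,0,0)=J(F_{ij})J$ is positive definite. After decreasing $\rho$, the arguments of $H$ in \eqref{eq:leg} stay in a compact convex set on which $H$ is smooth and uniformly elliptic.

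\smallskip
\emph{Step 3: tangential derivatives.} We call $y_1,\dots,y_{n-1},t$ the tangential variables, and we fix $\alpha\in(0,1)$. All H\"older norms below are taken in $Q^*_{\rho'}$, with $\rho'<\rho$ arbitrary.

Let $h$ be a tangential difference quotient of $v$. It is bounded independently of the step, and it vanishes on $\{y_n=0\}$. It solves a linear equation
\begin{equation}\label{eq:dq}
\partial_th=a_{ij}\partial_{ij}h+b\,\partial_nh+k,
\end{equation}
in which $a_{ij}$, $b$, $k$ are averages of first derivatives of $H$. These are bounded and equicontinuous, independently of the step. By Theorem \ref{thm:flat}(a), the tangential derivatives of $v$ belong to $C^{1,\alpha}_\pa$. So does $v$, since $v\in W^{2,1}_\infty$. Thus every quantity in \eqref{eq:leg} other than $\partial_{nn}v$ lies in $C^{0,\alpha}_\pa$. As $\partial H/\partial N_{nn}$ is bounded below by a positive constant, $\partial_{nn}v\in C^{0,\alpha}_\pa$ as well. Hence $v\in C^{2,\alpha}_\pa$.

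The coefficients of \eqref{eq:dq} are now bounded in $C^{0,\alpha}_\pa$. By Theorem \ref{thm:flat}(b), the first tangential derivatives of $v$ belong to $C^{2,\alpha}_\pa$. Suppose that this holds for all tangential derivatives of order at most $m$, where $m\ge1$, and let $\partial^\beta v$ be one of order $m$. Differentiating \eqref{eq:leg} gives
\[
\mathcal L\,\partial^\beta v=R_\beta,\qquad \partial^\beta v=0\ \text{ on }\{y_n=0\}.
\]
Here $\mathcal L$ is the linearisation of \eqref{eq:leg} at $v$, and $R_\beta$ is a smooth function of $y'$ and of the gradients and Hessians of the tangential derivatives of $v$ of order less than $m$. The tangential difference quotients of $R_\beta$, and of the coefficients of $\mathcal L$, are therefore bounded in $C^{0,\alpha}_\pa$. Applying Theorem \ref{thm:flat}(b) to the difference quotients of $\partial^\beta v$ gives the claim for order $m+1$.

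So all tangential derivatives of $\partial_nv$ are continuous up to $\{y_n=0\}$. Therefore $g(y',t)=\partial_nv(y',0,t)$ is $C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:cpt} and Propositions \ref{prop:sing} and \ref{prop:half}, (i) holds if $\CC(z_0)\ne\emptyset$, and (ii) holds if $\CC(z_0)=\emptyset$. The two alternatives exclude each other, since $(e\cdot x)_+^2$ is not a polynomial. If $\sigma\in\CC(z_0)$, then by definition $\sigma\in\CC(z)$ for all $z\in\Gamma$ near $z_0$, so the regular set is relatively open. After a translation and a rotation, Proposition \ref{prop:smooth} shows that it is smooth.
\end{proof}

\section{Analysis of singular points}\label{sec:sing}

In this section the hypotheses of Theorem \ref{thm:2} are in force, and $z_0\in\Sigma$ is fixed. Since $F$ is convex and does not depend on $x$, differentiating the equation twice gives
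\begin{equation}\label{eq:lin2}
L_r\partial_{ee}u_r\ge-Cr^2\qquad\text{in }\Omega_r\cap Q_1,\quad e\in\Ss^{n-1}.
\end{equation}
Fix a blow-up $w=x^TAx=\lim u_k$ at $z_0$. Rotate the coordinates so that $Ae_n=ae_n$ with $a>0$.

\begin{lem}\label{lem:ineq}
For every $\eta\in(0,1)$ there are $C_2,\rho>0$ such that, in $\Omega\cap Q_\rho(z_0)$,
\[
|\nabla u|\le C_2\,\partial_tu\qquad\text{and}\qquad|\nabla u|\le C_2\,\partial_{ee}u\quad\text{for all }e\in\Ss^{n-1}\text{ with }|e\cdot e_n|\ge\eta .
\]
\end{lem}

\begin{proof}
Fix a small $r$. The set $\overline Q_1\cap\{u_r+|\nabla u_r|\ge\vep_0\}$ is a compact subset of $\Omega_r$, so $\partial_tu_r$ has a positive lower bound on it. Hence Lemma \ref{lem:comp} applies to $h=\mu\,\partial_tu_r$ for large $\mu$. This gives the first inequality.

For the second, note that $\partial_{ee}w\ge2a\eta^2$. Fix $\mu>0$ with $2a\eta^2\mu\ge w+|\nabla w|$ in $\overline B_1$, and let $h=\mu\,\partial_{ee}u_k$. By \eqref{eq:lin2}, $L_{r_k}h\ge-\vep_0$ for large $k$. By Proposition \ref{prop:conv}, $\liminf h\ge0$ on $\partial\Omega_{r_k}\cap Q_1$. On the compact set $\overline Q_1\cap\{w+|\nabla w|\ge\vep_0/2\}$, we have $D^2u_k\to D^2w$ uniformly, and so
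\[
h\ge u_k+|\nabla u_k|-o(1).
\]
In the rest of $\Omega_{r_k}\cap Q_1$, we have $u_k+|\nabla u_k|\le\vep_0/2+o(1)$, while $h\ge-o(1)$ by Proposition \ref{prop:conv} at $z_0$. All these errors are uniform in $e$. So Lemma \ref{lem:comp} applies for one large $k$ and all the directions $e$ at once.
\end{proof}

\begin{lem}\label{lem:two}
With $\eta$, $C_2$, $\rho$ as above and $\rho$ small, any two points $(p,t_1),(q,t_2)\in\Sigma\cap Q_\rho(z_0)$ satisfy
\[
|t_1-t_2|\le C_2|p-q|\qquad\text{and}\qquad|p_n-q_n|\le\eta|p-q| .
\]
\end{lem}

\begin{proof}
Assume that $t_1\le t_2$. Suppose first that $t_2-t_1>C_2|p-q|$. For every $z$ near $(p,t_1)$, the first inequality of Lemma \ref{lem:ineq} shows that $u$ is nondecreasing along the segment from $z$ to $(q,t_2)$. Then $u=0$ near $(p,t_1)$, a contradiction.

Suppose next that $|p_n-q_n|>\eta|p-q|$. Let $e:=(q-p)/|q-p|$ and $\phi:=u(\cdot,t_1)\in C^{1,1}(B_\rho(x_0))$. On every line with direction $e'$ close to $e$, we have $|\nabla\phi|\le C_2\partial_{e'e'}\phi$ a.e. Indeed, this holds where $\phi>0$ by Lemma \ref{lem:ineq}, and the zeros of $\phi$ are minima. In particular, $\phi$ is convex on these lines. Since $\phi(p)=0$ and $\phi(q)\le u(q,t_2)=0$, it vanishes on the segment $[p,q]$.

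Let $\bar x$ be the midpoint of $[p,q]$. Let $\zeta$ be an even smooth probability density supported in $\{|s|<|p-q|/4\}$. For $x$ near $\bar x$, put
\[
I(x):=\int\phi(x+se)\,\zeta(s)\,ds .
\]
Then $I(\bar x)=0$, and $\phi\le I$ by Jensen's inequality. Since $\phi$ and $\nabla\phi$ vanish at $\bar x+se$, two integrations by parts give
\[
|\nabla I(x)|\le C_2\int\partial_{ee}\phi(x+se)\,\zeta(s)\,ds=C_2\int\phi(x+se)\,\zeta''(s)\,ds\le C|x-\bar x|^2 .
\]
Hence $\phi(x)\le C|x-\bar x|^3$. If $(\bar x,t_1)$ were in $\Gamma$, its blow-ups, which do not depend on $t$, would vanish identically. This is excluded by Lemma \ref{lem:transfer}(a). So $\phi=0$ in a small ball around $\bar x$.

By convexity along directions close to $e$, $\phi$ vanishes on the convex hull of $p$ and a smaller ball around $\bar x$. Every blow-up at $(p,t_1)$ therefore vanishes on an open cone. By Lemma \ref{lem:transfer}(c), $(p,t_1)$ is regular, a contradiction.
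\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose $\eta$ with $\eta/\sqrt{1-\eta^2}\le\vep$. By Lemma \ref{lem:two}, any two points $(p,t_1)$, $(q,t_2)$ of $\Sigma\cap Q_\rho(z_0)$ satisfy $|p_n-q_n|\le\vep|p'-q'|$ and $|t_1-t_2|\le C|p'-q'|$. So on this set, $x_n$ and $t$ are Lipschitz functions of $x'$, with constants $\vep$ and $C$. We extend both functions to $\R^{n-1}$ without increasing these constants.
\end{proof}

\begin{rem}
For $n\ge2$, the coarea formula applied to $\tau$ shows that, in the setting of Theorem \ref{thm:2}, almost every time slice of $\Sigma$ has Hausdorff dimension at most $n-2$. This is the slicing bound that is deduced from Theorem \ref{thm:2} in \cite{AK23}.
\end{rem}

\appendix
\section{}

\begin{proof}[Proof of Theorem \ref{thm:EK}]
We follow the iteration of Caffarelli and Wang \cite{CC95,W92}, and observe that it only evaluates $G$ on a bounded set of matrices. Strong solutions are viscosity solutions \cite{CKS00}. Let $Q_s^-:=Q_s\cap\{t\le0\}$. By a polynomial we mean one of parabolic degree at most two. All operators below are convex in $M$, with ellipticity constants $\lambda$, $\Lambda$.

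The Evans--Krylov theorem \cite{W92} provides $\beta\in(0,1)$ and $C_0$, depending only on $n,\lambda,\Lambda$, with the following property. If $H(0)=0$, $\partial_tv=H(D^2v)$ and $|v|\le1$ in $Q_1^-$, then the Taylor polynomial $P$ of $v$ at $0$ has coefficients bounded by $C_0$, and $|v-P|\le C_0s^{2+\beta}$ in $Q_s^-$ for $s\le1/2$. Put $\alpha=\beta/2$, and fix $\theta\le1/2$ with $2C_0\theta^{\beta}\le\theta^\alpha$.

We claim that there is $\delta>0$ for which the following holds. Let $H(M,x)$ be continuous, with $H(0,0)=0$ and
\begin{equation}\label{eq:osc}
|H(M,x)-H(M,0)|\le\delta\qquad\text{for }\|M\|\le1/\delta,\quad x\in B_1 .
\end{equation}
If $\partial_tv=H(D^2v,x)$ and $|v|\le1$ in $Q_1^-$, then some polynomial $P$, with coefficients bounded by $C_0+1$, satisfies $\partial_tP=H(D^2P,0)$ and $|v-P|\le\theta^{2+\alpha}$ in $Q^-_\theta$.

Otherwise there are counterexamples $H_k$, $v_k$ with $\delta_k\to0$. Along a subsequence, $H_k$ converges locally uniformly to an operator $H(M)$. By the Krylov--Safonov H\"older estimate and the stability of viscosity solutions, $v_k$ converges locally uniformly to a solution of $\partial_tv=H(D^2v)$. If $P$ is its Taylor polynomial, then $P+[H_k(D^2P,0)-H(D^2P)]\,t$ satisfies the conclusion for large $k$. This proves the claim.

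Now let $v$ be as in the theorem, and set $K':=1+K+|f(\bar x)|$ and $\mu_j:=K'\theta^{j\alpha}$. Starting from $P_0=f(\bar x)t$, we construct polynomials with
\[
\partial_tP_j=G(D^2P_j,\bar x),\qquad|v-P_j|\le\mu_j\theta^{2j}\ \text{ in }Q^-_{\theta^j},\qquad\|D^2P_j\|\le C\sum_{i<j}\mu_i .
\]
Given $P_j$, the function $\mu_j^{-1}\theta^{-2j}(v-P_j)(\theta^jx,\theta^{2j}t)$ is bounded by $1$ in $Q_1^-$. It solves the equation with operator
\[
H(M,x)=\mu_j^{-1}\big[G(D^2P_j+\mu_jM,\ \bar x+r\theta^jx)-G(D^2P_j,\bar x)\big].
\]
For $\|M\|\le1/\delta$, the matrix $D^2P_j+\mu_jM$ lies in a bounded set independent of $j$. So the left-hand side of \eqref{eq:osc} is at most $Cr\theta^j/\mu_j\le Cr$, which is below $\delta$ if $r_0$ is small. The claim yields $P$, and we set
\[
P_{j+1}:=P_j+\mu_j\theta^{2j}P(\theta^{-j}x,\theta^{-2j}t).
\]

The $P_j$ converge to a polynomial $P_\infty$ with bounded coefficients, and $|v-P_\infty|\le Cs^{2+\alpha}$ in $Q_s^-$. After a translation and a dilation by $1/2$, the same holds at every point of $Q_{1/2}$. This is the $C^{2,\alpha}_\pa$ bound; see \cite[Ch.~IV]{L96}. Smoothness follows by difference quotients and the interior Schauder estimates.
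\end{proof}

\end{document}
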